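\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}

\begin{document}

\title{Addition chains for polynomial sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic length of the shortest addition chain that contains the first $n$ values of a polynomial. It is $n+o(n)$ in every degree, whereas the method of finite differences uses $dn+O(1)$ additions in degree $d$. The same holds for a wide class of smooth sequences, including $\lfloor t^c\rfloor$ for every real $c\geq 1$. We also show that a polynomial can be tabulated with $1+\varepsilon$ additions per value using a fixed finite number of registers, and that $\sum_{t\leq n}x^{t^d}$ can be evaluated with $o(n)$ multiplications. The proofs combine Newton's formula with a Kakeya-type property of polynomial families, which is obtained by PET induction.
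\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Addition chain results}
A basic problem in algebraic complexity is to find how many additions are needed to produce a given set of integers starting from $1$. Equivalently, one asks how many multiplications are needed to produce the corresponding powers of a variable. Bounds valid for arbitrary sets were obtained by Yao \cite{Y76} and Pippenger \cite{P80}, and \cite[Section~4.6.3]{K98} gives an account of the subject.

\begin{definition}
A finite set $C\subset\N$ is a \emph{chain} if $1\in C$ and every other element of $C$ is a sum of two, possibly equal, elements of $C$. For a finite set $A\subset \N$ we let
$$
\ell(A):=\min\{|C|-1\colon C \text{ is a chain and } A\subset C\}.
$$
\end{definition}

\begin{remarks}
$\bullet$ Written in increasing order, a chain $C$ is an addition chain of length $|C|-1$ in the usual sense.

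$\bullet$ We always have $\ell(A)\geq |A|-1$.
\end{remarks}

Dobkin and Lipton \cite{DL80} studied $\ell(A)$ for the squares, the cubes, and other polynomial sequences. If $P$ has degree $d\geq 1$ and maps $\N$ into $\N$, then the trivial lower bound and the method of finite differences \cite[Section~4.6.4]{K98} give
\begin{equation}\label{E:trivial}
n-O(1)\leq \ell(\{P(1),\ldots,P(n)\})\leq dn+O(1).
\end{equation}
For perfect powers, Dobkin and Lipton raised the lower bound by roughly $n^{2/3}$, and for the squares they obtained an upper bound of the form $n+o(n)$. Enge, Hart, and Johansson \cite{EHJ18} constructed chains of length $n+o(n)$ for the quadratic sequences that occur in the expansions of the Dedekind eta function and the Jacobi theta constants. These upper bounds rely on features of quadratic polynomials. As far as we know, the following problem was not resolved in any degree $d\geq 3$, not even for the cubes.

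\begin{problem*}
Find the asymptotic behavior of $\ell(\{P(1),\ldots,P(n)\})$, that is, the correct coefficient of $n$ in \eqref{E:trivial}.
\end{problem*}

Our first result shows that the answer does not depend on the degree.

\begin{theorem}\label{T:poly}
If $P\in\Q[x]$ is non-constant and $P(\N)\subset\N$, then
$$
\ell(\{P(1),\ldots,P(n)\})=n+o(n).
$$
\end{theorem}

The conclusion does not require an exact algebraic structure. We write $\Delta f(t):=f(t+1)-f(t)$.

\begin{definition}\label{D:smooth}
Let $d\in\N$. A sequence $a\colon\N\to\N$ is \emph{smooth of order $d$} if there exists $f\colon\N\to\R$ such that $a-f$ is bounded and
\begin{equation}\label{E:smooth}
\liminf_{t\to\infty}\Delta^df(t)>0,\qquad \lim_{t\to\infty}\Delta^{d+1}f(t)=0.
\end{equation}
\end{definition}

The polynomials of Theorem~\ref{T:poly} are smooth of order $\deg P$. By the mean value theorem, $\lfloor t^c\rfloor$ is smooth of order $\lfloor c\rfloor$ for every real $c\geq 1$, and $\lfloor t^d\log(t+2)\rfloor$ is smooth of order $d$.

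\begin{theorem}\label{T:smooth}
Let $a$ be a smooth sequence of any order and let $A_n:=\{a(1),\ldots,a(n)\}$. Then
$$
\ell(A_n)=|A_n|+o(n).
$$
\end{theorem}

For a polynomial as in Theorem~\ref{T:poly} we have $|A_n|=n-O(1)$, so that theorem is a special case. Since $\lfloor t^c\rfloor$ is strictly increasing for $c\geq1$, we also get the following.

\begin{corollary}
For every real $c\geq 1$ we have $\ell(\{\lfloor t^c\rfloor\colon t\in[n]\})=n+o(n)$.
\end{corollary}

\subsection{Thin chains}
We deduce Theorem~\ref{T:smooth} from a stronger statement, which says that all but the last addition for each term can be done in advance at negligible cost.

\begin{theorem}\label{T:thin}
Let $a$ be a smooth sequence of any order. Then there exist chains $C_n$, $n\in\N$, such that $|C_n|=o(n)$ and
\begin{equation}\label{E:cover}
\{a(1),\ldots,a(n)\}\subset \{1\}\cup(C_n+C_n).
\end{equation}
\end{theorem}

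Indeed, \eqref{E:cover} implies that $C_n\cup A_n$ is a chain. Hence $|A_n|-1\leq \ell(A_n)\leq |A_n|+|C_n|$, and Theorem~\ref{T:smooth} follows.

\begin{remark}
If one drops the requirement that $C_n$ is a chain, then \eqref{E:cover} asks for a basis in the sense of Erd\H os and Newman \cite{EN77}. They showed that the first $n$ squares have a basis of size $O(n/\log^r n)$ for every $r$. Motivated by a question of Wooley, Alon, Bukh, and Sudakov \cite{ABS09} proved lower bounds for bases of higher powers. A small basis alone does not suffice for our purposes, since its elements have to be computed as well.
\end{remark}

Theorem~\ref{T:thin} also allows us to evaluate lacunary polynomials without forming their monomials. A multiplication is called \emph{non-scalar} if both factors depend on the variable.

\begin{corollary}\label{C:evaluation}
Let $a$ be a smooth sequence and let $c_1,\ldots,c_n$ be elements of a commutative ring. Then $\sum_{t=1}^n c_t\,x^{a(t)}$ can be evaluated with $o(n)$ non-scalar multiplications, uniformly in the coefficients. If all $c_t$ are $\pm1$, then no other multiplications are needed.
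\end{corollary}

For quadratic exponents, a baby-step giant-step algorithm with a sublinear number of multiplications was given in \cite{EHJ18}. Corollary~\ref{C:evaluation} covers $\sum_{t\leq n}x^{t^d}$ for every $d$.

\subsection{Linear form}
For polynomials, our construction is linear, periodic, and independent of the coefficients. Let $G$ be an abelian group. We say that $P\colon\Z_+\to G$ is a \emph{polynomial sequence of degree at most $d$} if $\Delta^{d+1}P=0$. We consider programs that act on finitely many registers holding elements of $G$. An \emph{addition} forms the sum of two registers, and either stores it in a register or outputs it. The method of finite differences tabulates $P$ with $d+1$ registers and $d$ additions per value.

\begin{theorem}\label{T:engine}
For all $d\in\N$ and $\varepsilon>0$ there exist $N\in\N$ and a program with finitely many registers, consisting of at most $(1+\varepsilon)N$ additions, with the following property. Let $P$ be a polynomial sequence of degree at most $d$ in any abelian group. If the registers are initialized with certain fixed integer linear combinations of $P(0),\ldots,P(d)$, then successive runs of the program output
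$$
P(Nk),\ P(Nk+1),\ \ldots,\ P(Nk+N-1)
$$
for $k=0,1,2,\ldots$.
\end{theorem}

\subsection{Necessity of the assumptions}
The conclusion of Theorem~\ref{T:smooth} can fail for sequences of exponential growth. For example, each element of a chain is at most twice the preceding one, so a chain containing $3,3^2,\ldots,3^n$ meets every open interval $(3^{t-1},3^t)$ with $t\in[n]$, and its length is at least $2n$. The next result shows that polynomial growth is not enough either, even for sequences that are asymptotic to $t^d$.

\begin{proposition}\label{P:necessity}
Let $d\geq 3$ be an integer and let $1<\theta\leq d-1$. There exists a strictly increasing sequence $a\colon\N\to\N$ such that $a(t)=t^d+O(t^\theta)$ and
$$
\liminf_{n\to\infty}\frac{\ell(\{a(1),\ldots,a(n)\})}{n}\geq\theta.
$$
\end{proposition}

Our results identify the main term only. The rate of decay that the proofs give for the $o(n)$ terms is extremely slow, and the true order of $\ell(\{1^d,\ldots,n^d\})-n$ remains undetermined. The number of registers in Theorem~\ref{T:engine} is far too large for practical use.

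\subsection{Notation}
We write $\N=\{1,2,\ldots\}$ and $\Z_+=\{0,1,\ldots\}$. For $N\in\N$ we let $[N]:=\{1,\ldots,N\}$ and $I_N:=\{0,\ldots,N-1\}$. The operator $\Delta$ always acts with step $1$ in the argument of the function to which it is applied. We use two standard identities, valid for functions with values in any abelian group. The first is Newton's formula
\begin{equation}\label{E:Newton}
f(s+t)=\sum_{j=0}^{t}\binom tj\Delta^jf(s),\qquad t\in\Z_+.
\end{equation}
The second is that if $g(k):=f(Nk)$, then
\begin{equation}\label{E:dilate}
\Delta^ig(k)=\sum_{s_1,\ldots,s_i\in I_N}(\Delta^if)(Nk+s_1+\cdots+s_i).
\end{equation}

\section{Roadmap to the proofs}\label{S:Roadmap}

We divide the integers into blocks of a fixed length $N$. By \eqref{E:Newton}, the values of a polynomial of degree $d$ on a block are obtained from its differences at the start of the block by pairing them with the vectors
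\begin{equation}\label{E:B}
B(t):=\Big(\binom t1,\ldots,\binom td\Big)\in\Z^d,\qquad t\in I_N.
\end{equation}
The main step is to write these $N$ vectors as sums of two vectors drawn from much smaller sets.

\begin{proposition}\label{P:split}
For all $d\in\N$ and $M\geq 2$ there exist $N\geq M$ and maps $u,v\colon I_N\to\Z^d$, each taking at most $N/M$ values, such that
$$
u(t)+v(t)=B(t)\quad\text{for every } t\in I_N.
$$
\end{proposition}

Each value of $u$ or $v$ gives rise to an auxiliary sequence indexed by the blocks. These sequences are again smooth, so they can be advanced by finite differences at a bounded cost per block. There are only $2N/M$ of them for every $N$ terms of the original sequence, which makes their total cost negligible when $M$ is large.

Two points need attention. A chain admits no subtractions, so the auxiliary sequences and all their differences must be positive. Also, rounding errors must be absorbed at a cost per auxiliary term that does not grow with $M$. The following statement takes care of both.

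\begin{proposition}\label{P:auxiliary}
Let $a$ be smooth of order $d$. There exists $H\in\N$, depending only on $a$, such that for every sufficiently large $M\in\N$ we can find $N,k_0\in\N$ and a family $\CH$ of at most $2N/M$ sequences $h\colon\N\to\Z$ with the following properties:
\begin{enumerate}
\item\label{I:positive} $\Delta^ih(k)\geq 1$ for all $h\in\CH$, $0\leq i\leq d$, and $k\geq k_0$;
\item\label{I:top} $\Delta^dh(k)=o(k)$ as $k\to\infty$, for every $h\in\CH$;
\item\label{I:sum} for all $k\geq k_0$ and $t\in I_N$ there exist $h,h'\in\CH$ and $j\in[3H]$ such that
$$
a(Nk+t)=h(k)+h'(k)+j.
$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:thin} assuming Proposition~\ref{P:auxiliary}]
Fix a sufficiently large $M$ and let $H,N,k_0,\CH$ be as in the proposition. For $n\geq Nk_0$, let $m=m(n)$ be the largest of the following numbers: $3H$; the terms $a(t)$ with $t<Nk_0$; the values $\Delta^ih(k_0)$ with $h\in\CH$ and $0\leq i\leq d$; and the values $\Delta^dh(k)$ with $h\in\CH$ and $k_0\leq k\leq n/N$. Only the last group depends on $n$, so property \eqref{I:top} gives $m=o(n)$.

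Let $C$ consist of $[m]$ together with the numbers
$$
\Delta^ih(k)\quad (0\leq i<d),\qquad h(k)+j\quad (j\in[3H]),
$$
where $h\in\CH$ and $k_0\leq k\leq n/N$. By property \eqref{I:positive}, all these numbers are positive integers.

We check that $C$ is a chain. The set $[m]$ is a chain, and it contains every $\Delta^ih(k_0)$. For $k_0<k\leq n/N$ and $0\leq i<d$ we have
$$
\Delta^ih(k)=\Delta^ih(k-1)+\Delta^{i+1}h(k-1).
$$
Both summands lie in $C$; when $i=d-1$, the second one lies in $[m]$. Finally, $h(k)+j$ is the sum of $h(k)\in C$ and $j\in[m]$.

Next we verify \eqref{E:cover} for $C$. If $s<Nk_0$, then $a(s)\in[m]$, so $a(s)$ is $1$ or belongs to $C+C$. If $Nk_0\leq s\leq n$, we write $s=Nk+t$ with $t\in I_N$ and $k_0\leq k\leq n/N$. Property \eqref{I:sum} then gives $a(s)=h(k)+(h'(k)+j)\in C+C$.

The size of $C$ satisfies
$$
|C|\leq m+(d+3H)\cdot\frac{2N}{M}\cdot\frac nN=\frac{2(d+3H)}{M}\,n+o(n).
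$$
So if $C_n$ denotes a smallest chain that satisfies \eqref{E:cover}, then
$$
\limsup_{n\to\infty}\frac{|C_n|}{n}\leq\frac{2(d+3H)}{M}.
$$
Since $H$ does not depend on $M$, letting $M\to\infty$ completes the proof.
\end{proof}

We prove Proposition~\ref{P:split} in Section~\ref{S:Compression} and Proposition~\ref{P:auxiliary} in Section~\ref{S:Auxiliary}. Theorem~\ref{T:engine} and Corollary~\ref{C:evaluation} are proved in Section~\ref{S:Algorithms}, and Proposition~\ref{P:necessity} in Section~\ref{S:Necessity}.

\section{Compression of polynomial families}\label{S:Compression}

\subsection{Statement of main result}
By a \emph{polynomial map} we mean a map $P\colon\Z\to\Z^r$ whose coordinates are polynomials with rational coefficients. Its degree is the largest degree of a coordinate, and constant maps, including $0$, have degree $0$. If $P$ has degree $j\geq1$, then its \emph{leading coefficient} is the non-zero vector in $\Q^r$ that multiplies $t^j$.

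Proposition~\ref{P:split} concerns two polynomial maps, but our induction requires a statement about arbitrary finite families.

\begin{theorem}\label{T:compression}
Let $\CP$ be a finite family of polynomial maps $\Z\to\Z^r$ and let $M\geq2$ be an integer. Then there exist $N\in\N$ and $x\colon I_N\to\Z^r$ such that
\begin{equation}\label{E:compression}
|\{x(t)+P(t)\colon t\in I_N\}|\leq \frac NM\quad\text{for every } P\in\CP.
\end{equation}
\end{theorem}

\begin{remarks}
$\bullet$ When $\CP$ consists of the maps $t\mapsto jt$, $j\in[k]$, the theorem produces a set of size at most $kN/M$ that contains a $k$-term progression with each of the common differences $0,\ldots,N-1$. Such sets are known from the study of the arithmetic Kakeya problem \cite{KT99,GR19}. A continuous relative is Sawyer's theorem \cite{S87} on null sets that contain a translate of every curve in a family.

$\bullet$ The induction scheme below is the PET induction of Bergelson \cite{B87}; see also \cite{BL96}.
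\end{remarks}

\subsection{The weight of a family}
Fix $d$ and consider finite families whose members have degree at most $d$. For $j\in[d]$, let $w_j(\CP)$ be the number of distinct leading coefficients among the members of $\CP$ of degree $j$. Let $w_0(\CP)$ be $1$ if $\CP$ contains a constant map and $0$ otherwise. The \emph{weight} of $\CP$ is
$$
w(\CP):=(w_d(\CP),\ldots,w_1(\CP),w_0(\CP))\in\Z_+^{d+1}.
$$
We order weights lexicographically, which is a well-ordering. Only the empty family has weight $0$.

\begin{lemma}\label{L:weight}
Let $\CP$ be non-empty and let $P_0\in\CP$ have minimal degree. Let $\CP'$ be the family of maps
\begin{equation}\label{E:derived}
t\mapsto (P-P_0)(Mt+m),
\end{equation}
where $m\in I_M$ and $P$ ranges over the members of $\CP$ for which $P-P_0$ is non-constant. Then $w(\CP')<w(\CP)$.
\end{lemma}

\begin{proof}
The substitution $t\mapsto Mt+m$ preserves the degree $j$ of a non-constant map and multiplies its leading coefficient by $M^j$, whatever the value of $m$. Let $e$ be the degree of $P_0$.

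If $j>e$, then $P-P_0$ has degree $j$ exactly when $P$ does, and in that case the two maps have the same leading coefficient. Hence $w_j(\CP')=w_j(\CP)$ for all $j>e$.

Suppose that $e\geq1$, and let $\lambda_0$ be the leading coefficient of $P_0$. Then $P-P_0$ has degree $e$ exactly when $P$ has degree $e$ and leading coefficient $\lambda\neq\lambda_0$. The map \eqref{E:derived} then has leading coefficient $M^e(\lambda-\lambda_0)$. Hence $w_e(\CP')=w_e(\CP)-1$.

If $e=0$, then $w_0(\CP)=1$, whereas $w_0(\CP')=0$ by construction. In both cases the weight decreases.
\end{proof}

\subsection{Proof of Theorem~\ref{T:compression}}
We keep $M$ fixed and argue by induction on $w(\CP)$. For the empty family we take $N=1$ and $x(0)=0$.

Suppose that $\CP$ is non-empty, and let $P_0$ and $\CP'$ be as in Lemma~\ref{L:weight}. The induction hypothesis gives $N'\in\N$ and $x'\colon I_{N'}\to\Z^r$ that satisfy \eqref{E:compression} for $\CP'$. We let $N:=MN'$ and define $x$ on $I_N$ by
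$$
x(Mt+m):=x'(t)-P_0(Mt+m),\qquad t\in I_{N'},\ m\in I_M.
$$
For every $P\in\CP$ we then have
\begin{equation}\label{E:step}
(x+P)(Mt+m)=x'(t)+(P-P_0)(Mt+m).
\end{equation}

If $P-P_0$ is constant, then the right side of \eqref{E:step} depends on $t$ only, so it takes at most $N'=N/M$ values.

If $P-P_0$ is non-constant, then for each fixed $m\in I_M$ the map \eqref{E:derived} belongs to $\CP'$. So for this $m$ the right side of \eqref{E:step} takes at most $N'/M$ values as $t$ ranges over $I_{N'}$. Summing over the $M$ choices of $m$, we again get at most $N'=N/M$ values. This proves \eqref{E:compression} for $\CP$. \qed

\subsection{Proof of Proposition~\ref{P:split}}
We apply Theorem~\ref{T:compression} with $r=d$ and $\CP=\{0,-B\}$, where $B$ is the polynomial map in \eqref{E:B}. Each of the maps $u:=x$ and $v:=B-x$ takes at most $N/M$ values on $I_N$, and their sum is $B$. Since $u$ takes at least one value, we have $N\geq M$. \qed

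\section{Auxiliary sequences}\label{S:Auxiliary}

In this section we prove Proposition~\ref{P:auxiliary}. We fix a smooth sequence $a$ of order $d$, a function $f$ as in Definition~\ref{D:smooth}, and $c>0$ such that $\Delta^df(t)\geq c$ for all large $t$.

\subsection{Preliminary estimates}
The next lemma says that each difference of $f$ up to order $d$ dominates all the higher ones.

\begin{lemma}\label{L:differences}
Let $0\leq i\leq d$. As $t\to\infty$, the following statements hold:
\begin{enumerate}
\item\label{I:grow} $\Delta^if(t)\to+\infty$ if $i<d$, and $\Delta^df(t)=o(t)$;
\item\label{I:shift} $\Delta^if(t+s)=(1+o(1))\,\Delta^if(t)$ for every fixed $s\in\Z$;
\item\label{I:higher} $\Delta^jf(t+s)=o(\Delta^if(t))$ for all fixed $j>i$ and $s\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{I:grow} follows by summing the two conditions in \eqref{E:smooth}. In particular, $\Delta^if(t)\geq c$ for all $0\leq i\leq d$ and all large $t$.

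We show by downward induction on $i$ that
\begin{equation}\label{E:dominate}
\Delta^{i+1}f(t)=o(\Delta^if(t)),\qquad 0\leq i\leq d.
\end{equation}
Note that \eqref{E:dominate}, for a given $i$, implies part \eqref{I:shift} for the same $i$. For $i=d$, it follows from \eqref{E:smooth}. Let $i<d$ and suppose that it holds for $i+1$. For fixed $J\in\N$ and large $t$ we have $\Delta^if(t-J)>0$, hence
$$
\Delta^if(t)=\Delta^if(t-J)+\sum_{s=1}^J\Delta^{i+1}f(t-s)\geq (J-o(1))\,\Delta^{i+1}f(t).
$$
Since $J$ is arbitrary and $\Delta^{i+1}f(t)$ is positive for large $t$, we get \eqref{E:dominate} for $i$.

For $j\leq d$, part \eqref{I:higher} follows from \eqref{E:dominate} and part \eqref{I:shift}. For $j>d$, it holds because $\Delta^jf(t)\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:auxiliary}}
We let
$$
H:=\Big\lceil\sup_{t\in\N}|a(t)-f(t)|\Big\rceil+3.
$$
Let $M\geq 2$ satisfy $cM^d>3\cdot2^d$, and let $N,u,v$ be as in Proposition~\ref{P:split}. The set $W:=u(I_N)\cup v(I_N)\subset\Z^d$ has at most $2N/M$ elements. For $w=(w_1,\ldots,w_d)\in W$ and $k\in\N$ we define
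\begin{equation}\label{E:Fw}
F_w(k):=\frac12f(Nk)+\sum_{j=1}^dw_j\,(\Delta^jf)(Nk),\qquad h_w(k):=\lfloor F_w(k)\rfloor-H,
\end{equation}
and we take $\CH:=\{h_w\colon w\in W\}$. The term $f(Nk)$ is shared equally between two auxiliary sequences in order to make both of them positive. In what follows $M$, $N$, and $W$ are fixed, and $k\to\infty$.

\smallskip
\noindent\textbf{Properties \eqref{I:positive} and \eqref{I:top}.}
Let $0\leq i\leq d$. We apply \eqref{E:dilate} to each term of $F_w$. By Lemma~\ref{L:differences}, the first term contributes $(\frac12+o(1))N^i(\Delta^if)(Nk)$, and the remaining terms contribute $o((\Delta^if)(Nk))$. Hence
\begin{equation}\label{E:Fdiff}
\Delta^iF_w(k)=\Big(\frac12+o(1)\Big)N^i\,(\Delta^if)(Nk).
\end{equation}
From \eqref{E:Fw} we also have
\begin{equation}\label{E:round}
|h_w-F_w|\leq H+1,\qquad |\Delta^ih_w-\Delta^iF_w|\leq 2^i\quad\text{for } i\geq1.
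\end{equation}

For $i<d$, these estimates and part \eqref{I:grow} of Lemma~\ref{L:differences} show that $\Delta^ih_w(k)\to+\infty$. For $i=d$, using $N\geq M$, we get for all large $k$ that
$$
\Delta^dh_w(k)\geq\frac{cN^d}{3}-2^d>0.
$$
The left side is an integer, so it is at least $1$. This proves property \eqref{I:positive} once $k_0$ is large. Property \eqref{I:top} follows from \eqref{E:Fdiff}, \eqref{E:round}, and the bound $\Delta^df(t)=o(t)$.

\smallskip
\noindent\textbf{Property \eqref{I:sum}.}
Let $t\in I_N$. Since $\Delta^jf\to0$ for every $j>d$, Newton's formula \eqref{E:Newton} and the identity $u(t)+v(t)=B(t)$ give
$$
f(Nk+t)=f(Nk)+\sum_{j=1}^d\binom tj(\Delta^jf)(Nk)+o(1)=F_{u(t)}(k)+F_{v(t)}(k)+o(1).
$$
After enlarging $k_0$, we can assume that the last error term has absolute value at most $1$ for all $k\geq k_0$ and $t\in I_N$. Then, by the choice of $H$,
$$
\big|a(Nk+t)-\lfloor F_{u(t)}(k)\rfloor-\lfloor F_{v(t)}(k)\rfloor\big|\leq H.
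$$
It follows that the integer $j:=a(Nk+t)-h_{u(t)}(k)-h_{v(t)}(k)$ satisfies $H\leq j\leq 3H$, as required. \qed

\smallskip
This completes the proof of Theorem~\ref{T:thin}, and with it the proofs of Theorems~\ref{T:poly} and~\ref{T:smooth}.

\section{Proof of tabulation and evaluation results}\label{S:Algorithms}

\subsection{Proof of Theorem~\ref{T:engine}}
We choose $M\geq\max\{2,2d/\varepsilon\}$ and let $N,u,v$ be as in Proposition~\ref{P:split}. For $w\in u(I_N)$ and $w'\in v(I_N)$ we define sequences in $G$ by
$$
U_w(k):=P(Nk)+\sum_{j=1}^dw_j\,(\Delta^jP)(Nk),\qquad
V_{w'}(k):=\sum_{j=1}^dw'_j\,(\Delta^jP)(Nk).
$$
There are at most $2N/M$ of them, and by \eqref{E:dilate} each is a polynomial sequence of degree at most $d$. Since $\Delta^{d+1}P=0$, Newton's formula gives the exact identity
\begin{equation}\label{E:exact}
P(Nk+t)=U_{u(t)}(k)+V_{v(t)}(k),\qquad k\in\Z_+,\ t\in I_N.
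\end{equation}

To each auxiliary sequence $Y$ we assign $d+1$ registers $R_0,\ldots,R_d$, and we arrange that $R_i=\Delta^iY(k)$ at the start of run number $k$. By \eqref{E:Newton}, the initial contents $\Delta^iY(0)$ are integer linear combinations of $P(0),\ldots,P(d)$, with coefficients that do not depend on $P$ or $G$.

A run first outputs the $N$ sums in \eqref{E:exact}. Then, for each $Y$, it replaces $R_i$ by $R_i+R_{i+1}$ for $i=0,1,\ldots,d-1$, in this order. Since $\Delta^dY$ is constant, the registers now hold $\Delta^iY(k+1)$ for $0\leq i\leq d$. The number of additions in a run is at most
$$
N+d\cdot\frac{2N}{M}\leq(1+\varepsilon)N,
$$
which proves the theorem. \qed

\subsection{Proof of Corollary~\ref{C:evaluation}}
Let $C_n$ be as in Theorem~\ref{T:thin}. Since $C_n$ is a chain, all the powers $x^b$, $b\in C_n$, can be computed with $|C_n|-1$ multiplications. Let $T:=\{t\in[n]\colon a(t)\neq1\}$, and for $t\in T$ write $a(t)=b(t)+b'(t)$ with $b(t),b'(t)\in C_n$. Then
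$$
\sum_{t=1}^nc_t\,x^{a(t)}=\sum_{t\in[n]\setminus T}c_t\,x+\sum_{b\in C_n}x^b\cdot\Big(\sum_{t\in T,\ b(t)=b}c_t\,x^{b'(t)}\Big).
$$
The inner sums are linear combinations of powers that have already been computed, and if all $c_t$ are $\pm1$ they need only additions and subtractions. The outer sum needs at most $|C_n|$ further multiplications. The total number of non-scalar multiplications is therefore at most $2|C_n|=o(n)$. \qed

\section{Necessity of the assumptions}\label{S:Necessity}

We use a counting argument of the standard type; compare \cite{EN77,P80}.

\begin{lemma}\label{L:count}
For $r\in\N$, the number of sets $A\subset\N$ with $\ell(A)\leq r$ is at most $\exp(r\log r+O(r))$.
\end{lemma}

\begin{proof}
A chain remains a chain if we adjoin its largest element plus $1$. So every such $A$ is a subset of a chain with exactly $r+1$ elements.

Given a chain of this size, give the label $0$ to the element $1$, and distribute the labels $1,\ldots,r$ among the other elements in any of the $r!$ possible ways. For each label $i\in[r]$, record an ordered pair of labels whose elements add up to the element labeled $i$. There are at most $(r+1)^{2r}$ possible records.

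A record determines the labeled chain. Indeed, suppose that two labeled chains share a record. Among the labels at which they differ, take the one whose element in the first chain is smallest. The two recorded summands are smaller, so they agree in both chains, which is a contradiction.

Hence there are at most $(r+1)^{2r}/r!$ chains with $r+1$ elements, and each of them has $2^{r+1}$ subsets. The bound follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:necessity}]
Let $\xi_t$, $t\in\N$, be independent random variables, with $\xi_t$ uniformly distributed on the integers in $[0,t^\theta)$, and let $a(t):=t^d+\xi_t$. Since $\theta\leq d-1$, we have $t^d\leq a(t)<(t+1)^d$. So $a$ is strictly increasing, and the set $A_n:=\{a(1),\ldots,a(n)\}$ determines $\xi_1,\ldots,\xi_n$. It follows that $A_n$ equals any given set with probability at most $(n!)^{-\theta}$.

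Let $0<\theta'<\theta$. By Lemma~\ref{L:count}, the probability that $\ell(A_n)\leq\theta'n$ is at most
$$
\exp\big((\theta'-\theta)\,n\log n+O(n)\big),
$$
which is summable in $n$. We apply the Borel--Cantelli lemma for a sequence of values of $\theta'$ increasing to $\theta$, and conclude that $\liminf_{n\to\infty}\ell(A_n)/n\geq\theta$ almost surely.
\end{proof}

\end{document}
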